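\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathring E}

\title{Localized boundary-domain singular integral equations of the Dirichlet problem for strongly elliptic systems:\\ a short proof of invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short proof of the theorem of Chkadua, Mikhailov and Natroshvili on the invertibility of the localized boundary-domain integral operator of the Dirichlet problem for a self-adjoint strongly elliptic second order system with variable coefficients. For the localizing function $e^{-|x|}$ the integral equations reduce to a triangular system of two classical problems. Any other admissible localizing function changes the operator by a compact term, and injectivity follows from Plancherel's formula. The Wiener--Hopf method and the calculus of pseudodifferential boundary problems are not used. One argument covers all Sobolev exponents of the original theorem, as well as localizing functions of finite smoothness.

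\medskip
\noindent MOS subject classification: 35J25, 31B10, 45K05, 45A05.
\end{abstract}

\section{Introduction}

We consider the system of localized boundary-domain integral equations (LBDIEs) to which Chkadua, Mikhailov and Natroshvili \cite{CMN} reduced the three-dimensional Dirichlet boundary value problem (BVP) for a self-adjoint strongly elliptic system $Au=f$. Their main result, \cite[Theorem 5.1]{CMN}, is that for localizing functions of the class $X^\infty_+$ the corresponding localized boundary-domain integral operator (LBDIO) $\fD$ is invertible in Sobolev spaces, for every value $r>-\frac12$ of the smoothness parameter.

The LBDIE method was analysed for scalar equations in \cite{CMN-Loc} and \cite{CMN-IEOT}. For systems the domain operator is a matrix singular integral operator, and \cite{CMN} treats it by the Vishik--Eskin theory. The matrix symbol is factorized, a half-space problem is solved, and the \v{S}apiro--Lopatinski\u{\i} condition is verified by contour integration. The local principle and two homotopies then give the Fredholm property and the index. The factorization method is also the tool for related problems (see, e.g., \cite{CN}, \cite{CE}), and we know of no earlier proof of the theorem that avoids it.

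Our aim is to prove the theorem without these steps. Both rows of $\fD$ are expressed through the convolution of the scalar parametrix with a single distribution. For the localizing function $e^{-|x|}$ this convolution is $(\Delta-1)^{-1}$, and applying $\Delta-1$ makes the system triangular. For a general localizing function, integration by parts in a one-dimensional sine transform expands the convolution in powers of $(\Delta-1)^{-1}$. The terms after the first are compact, so the Fredholm alternative applies.

No result of \cite{CMN} is assumed. We rely on textbook properties of Sobolev spaces and of singular integrals, and on the classical solvability and regularity theorem for the Dirichlet problem. The required properties of $(\Delta-1)^{-1}$ are also classical, and are proved in Appendix~B.

Several ingredients are borrowed. The use of the sign of the Fourier transform of the parametrix to prove uniqueness goes back to \cite{CMN-Loc}. The boundary condition is recovered from the two equations as in \cite{CMN}. Applying a constant coefficient operator to the domain equation is a standard step for non-localized equations (see, e.g., \cite{Mik}), and Costabel \cite{Cos} reduced a strongly singular volume integral equation to a triangular boundary-domain system modulo compact operators. The simplification here comes from the comparison with the localizing function $e^{-|x|}$, that is, from Lemmas~\ref{L-expansion} and~\ref{L-model}.

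\section{The Dirichlet problem and localized potentials}

\subsection{Setting of the boundary value problem}

Let $\Omega=\Omega^+\subset\R^3$ be a bounded domain with $C^\infty$ boundary $S$ and outward unit normal $n$, and let $\Omega^-=\R^3\setminus\overline\Omega$. With summation over repeated indices, put
\[
Au=\partial_i(a_{ij}\partial_ju),\qquad a_{ij}=[a_{ij}^{pq}]_{p,q=1}^3,\qquad u=(u_1,u_2,u_3)^\top .
\]
As in \cite{CMN}, the coefficients are real and $C^\infty$, and for some $c>0$
\begin{equation}\label{coeff}
a_{ij}^{pq}=a_{ji}^{qp}=a_{pj}^{iq},\qquad
a_{ij}^{pq}(x)\,\eta_{ip}\,\eta_{jq}\ge c\,|\eta|^2\quad\text{for all real symmetric }\eta .
\end{equation}
Thus $A$ is formally self-adjoint, and $-\langle Av,v\rangle\ge c'\|v\|^2_{H^1(\Omega)}$ for $v\in\mathcal D(\Omega)$ by Korn's first inequality. The smooth matrix $\beta:=\frac13a_{ii}$ is symmetric and positive definite. All operators below are real, so it suffices to consider real vector functions.

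We write $H^s(\Omega^\pm)$ for the restrictions of elements of $H^s(\R^3)$. The closure $\widetilde H^s(\Omega)$ of $\mathcal D(\Omega)$ in $H^s(\R^3)$ consists of the elements supported in $\overline\Omega$. Further, $r_\Omega$ is restriction to $\Omega$, $\E$ is extension by zero from $\Omega$, $\gamma^\pm$ are the traces from $\Omega^\pm$, and $\langle\gamma^*\psi,\phi\rangle:=\langle\psi,\phi|_S\rangle_S$ for $\phi\in\mathcal D(\R^3)$. We use the spaces
\begin{gather*}
\HH^s=\{w\in L_2(\R^3):\ w|_{\Omega^\pm}\in H^s(\Omega^\pm)\},\qquad s\ge0,\\
\X^s=H^s(\Omega)\times H^{s-3/2}(S),\qquad \Y^s=H^s(\Omega)\times H^{s-1/2}(S),\qquad s>\tfrac12,
\end{gather*}
and $H^{1,0}(\Omega;A)=\{u\in H^1(\Omega):Au\in L_2(\Omega)\}$ with the graph norm. Functions in $\HH^s$ may jump across $S$.

Given $f\in L_2(\Omega)$ and $\varphi_0\in H^{1/2}(S)$, the Dirichlet BVP asks for $u\in H^{1,0}(\Omega;A)$ with
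\begin{equation}\label{BVP}
Au=f\ \text{ in }\Omega,\qquad \gamma^+u=\varphi_0\ \text{ on }S .
\end{equation}
It has exactly one solution (Theorem~\ref{B-Dirichlet}). The co-normal derivative $Tu=n_ia_{ij}\partial_ju$ extends, through Green's first identity, to an operator $T^+:H^{1,0}(\Omega;A)\to H^{-1/2}(S)$; see \cite[Chapter 4]{McL}.

\subsection{Parametrix-based operators and their symbols}

From now on $\chi\in X^k_+$ with an integer $k\ge3$ (see Appendix~A). The localized parametrix and its volume and single layer potentials are
\[
P(x)=-\frac{\chi(x)}{4\pi|x|},\qquad \bP h=P*h,\qquad
V\psi=-\bP\gamma^*\psi,\qquad \mathcal V\psi=\gamma^+V\psi .
\]
For smooth $\psi$, both $V\psi$ and $\mathcal V\psi$ are given by the integral $-\int_SP(x-y)\psi(x)\,dS_x$. The localized singular integral operator is
\begin{equation}\label{N}
\bN u(y)=\mathrm{v.p.}\!\int_{\R^3}\big[A(x,\partial_x)\big(P(x-y)I\big)\big]^\top u(x)\,dx,
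\qquad \bN^+=\gamma^+\bN .
\end{equation}
In \cite{CMN} this kernel is identified with its transpose, and the sign $\top$ is omitted. Formula \eqref{N} is the one for which the third Green identity of that paper holds; see also Remark~\ref{R-transpose}.

\begin{lem}\label{L-factor}
If $u\in L_2(\Omega)$, then $(\beta+\bN)\E u=\bP A\E u$ in $\Omega$, where $A$ acts on $\E u$ in the sense of distributions on $\R^3$.
\end{lem}

\begin{proof}
The function $P(x)+(4\pi|x|)^{-1}$ has bounded first derivatives near the origin, and second derivatives of order $O(|x|^{-1})$. So, as for the Newtonian kernel, $\partial_i\partial_jP=\frac13\delta_{ij}\delta+\mathrm{v.p.}\,\partial_i\partial_jP$. Hence, as distributions in $x$,
\[
A\big(P(x-y)I\big)=\beta(y)\,\delta(x-y)+\mathrm{v.p.}\,A\big(P(x-y)I\big).
\]
Test each column against $u\in\mathcal D(\Omega)$. Since $A$ is formally self-adjoint and $\beta$ is symmetric, we get $\bP Au=\beta u+\bN u$. This extends to $u\in L_2(\Omega)$ by density. Indeed, $r_\Omega\bN\E$ is the sum of Calder\'on--Zygmund and weakly singular operators and so is bounded in $L_2(\Omega)$ \cite[Chapter II]{St}, while $\bP A\E:L_2(\Omega)\to H^{-2}(\R^3)$ is bounded because $P\in L_1(\R^3)$.
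\end{proof}

By \eqref{FT}, $\bP$ is the Fourier multiplier with symbol $-\sigma_\chi(\omega)$, where $\omega=|\xi|$. For $\chi(x)=e^{-|x|}$ it is the Yukawa potential
\[
\bG=(\Delta-1)^{-1},\qquad\text{with symbol }-\Lambda,\quad \Lambda:=(1+\omega^2)^{-1}.
\]
The next lemma compares $\bP$ with $\bG$.

\begin{lem}\label{L-expansion}
The operator $\bP:H^{-1}(\R^3)\to H^1(\R^3)$ is bounded, and $\bP=\bG+\bK\bG$ with a Fourier multiplier $\bK$ which, for $\frac12<s<k-1$, is bounded as an operator
\begin{equation}\label{K}
\bK:\HH^s\to\HH^t,\qquad t:=\min\{s+2,\,k-1\}.
\end{equation}
Note that $t>s$ and $t\ge2$.
\end{lem}

\begin{proof}
For $g\in L_1(0,\infty)$ and $\omega>0$ put $\sigma_g(\omega)=\omega^{-1}\int_0^\infty g(\varrho)\sin(\omega\varrho)\,d\varrho$. If $g\in W^2_1(0,\infty)$, two integrations by parts give $\sigma_{g''}=g(0)-\omega^2\sigma_g$, that is,
\[
\sigma_g=\Lambda\,\big(g(0)+\sigma_{g-g''}\big).
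\]
Let $m=\lfloor k/2\rfloor$, $g_0=\breve\chi$ and $g_{l+1}=g_l-g_l''$. Using this identity $m$ times, with $g_0(0)=1$, we obtain
\[
\sigma_\chi=\Lambda(1+\kappa),\qquad
\kappa=\sum_{l=1}^{m-1}g_l(0)\Lambda^l+\Lambda^{m-1}\sigma_{g_m}.
\]
The remainder $\Lambda^{m-1}\sigma_{g_m}$ is bounded for $\omega\le1$, because $\sigma_\chi$ is. For $\omega\ge1$ it is $O(\omega^{1-k})$. Indeed, if $k=2m$, then $g_m\in L_1$ and $\sigma_{g_m}=O(\omega^{-1})$. If $k=2m+1$, then $g_m\in W_1^1$, and one more integration by parts gives $\sigma_{g_m}=O(\omega^{-2})$.

In particular $\kappa$ is bounded, which proves the first assertion. The multiplier with symbol $\kappa$ is
\[
\bK=\sum_{l=1}^{m-1}g_l(0)(-\bG)^l+\mathbf R,\qquad \mathbf R:L_2(\R^3)\to H^{k-1}(\R^3)\ \text{ bounded}.
\]
Since $\bG$ maps $\HH^s$ boundedly into $\HH^{s+2}$ (Theorem~\ref{B-mapping}), \eqref{K} follows.
\end{proof}

We combine a pair of unknowns into one distribution supported in $\overline\Omega$:
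\[
J(u,\psi):=A\E u+\gamma^*\psi .
\]

\begin{lem}\label{L-bounded}
The operator $\bG J:\X^s\to\HH^s$ is bounded for $s>\frac12$. The operator $\bP J:\X^s\to\HH^s$ is bounded for $\frac12<s<k-1$.
\end{lem}

\begin{proof}
Since $\bG$ commutes with derivatives,
\[
\bG A\E u=\partial_i\partial_j\bG\E(a_{ij}u)-\partial_i\bG\E\big((\partial_ja_{ij})u\big).
\]
By Theorem~\ref{B-mapping}, $\bG\E$ maps $H^s(\Omega)$ into $\HH^{s+2}\cap H^2(\R^3)$. Derivatives of order at most two map this space into $\HH^s$. The term $\bG\gamma^*\psi$ is covered by the same theorem, and the assertion on $\bP J$ then follows from Lemma~\ref{L-expansion}.
\end{proof}

\section{The LBDIE system and its equivalence to the Dirichlet problem}

The LBDIE system of \cite{CMN} is $\fD(u,\psi)=(F_1,F_2)$, where
\[
\fD=\begin{bmatrix} r_\Omega(\beta+\bN)\E & -r_\Omega V\\[2pt] \bN^+\E & -\mathcal V\end{bmatrix}.
\]
By Lemma~\ref{L-factor} the first row is $r_\Omega\bP J$. The second row is the trace of the first minus $\beta\gamma^+u$. Therefore
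\begin{equation}\label{D}
\fD(u,\psi)=\big(r_\Omega w,\ \gamma^+w-\beta\gamma^+u\big),\qquad w=\bP J(u,\psi),
\end{equation}
and $\fD:\X^s\to\Y^s$ is bounded for $\frac12<s<k-1$ by Lemma~\ref{L-bounded}.

The right-hand side corresponding to the BVP \eqref{BVP} is
\begin{equation}\label{rhs}
F_1=r_\Omega(\bP\E f-W\varphi_0),\qquad F_2=\gamma^+F_1-\beta\varphi_0 .
\end{equation}
Here $W\varphi=-\bP T^*\varphi$ is the localized double layer potential, with $\langle T^*\varphi,\phi\rangle:=\int_S\varphi\cdot T\phi\,dS$. Only part (i) of the following theorem is needed later.

\begin{thm}\label{T-unique}
{\rm(i)} The operator $\fD$ is injective on $\X^1$.

{\rm(ii)} The only solution in $\X^1$ of the LBDIE system with right-hand side \eqref{rhs} is $(u,T^+u)$, where $u$ solves the BVP \eqref{BVP}.
\end{thm}

\begin{proof}
(i) Let $\fD(u,\psi)=0$ and $h=J(u,\psi)$. By \eqref{D}, $\bP h=0$ in $\Omega$ and $\gamma^+u=0$. Hence $\E u\in H^1(\R^3)$, so $h\in\widetilde H^{-1}(\Omega)$ and $\bP h\in H^1(\R^3)$. As $h$ is a limit in $H^{-1}(\R^3)$ of functions from $\mathcal D(\Omega)$,
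\[
0=\langle\bP h,h\rangle=-(2\pi)^{-3}\int_{\R^3}\sigma_\chi(|\xi|)\,|\widehat h(\xi)|^2\,d\xi .
\]
Since $\sigma_\chi>0$, we get $h=0$. Restriction to $\Omega$ gives $Au=0$, so $u=0$ by uniqueness for the Dirichlet problem. Then $\gamma^*\psi=0$, that is, $\psi=0$.

(ii) Green's second identity for $u$ and a test function states that $J(u,T^+u)=\E f+T^*\varphi_0$. Apply $\bP$ and use \eqref{D} and (i).
\end{proof}

\section{Invertibility of a model operator}

Let $\fD_0$ be the operator $\fD$ for $\chi(x)=e^{-|x|}$. It is given by \eqref{D} with $\bG$ in place of $\bP$.

\begin{lem}\label{L-model}
The operator $\fD_0:\X^s\to\Y^s$ is invertible for every $s>\frac12$.
\end{lem}

\begin{proof}
The operator is bounded by Lemma~\ref{L-bounded}. Let $(u,\psi)\in\X^s$, $(F_1,F_2)\in\Y^s$ and $w=\bG J(u,\psi)$. Then $(\Delta-1)w=Au$ in $\Omega$. By Theorem~\ref{B-Dirichlet}, an element of $H^s(\Omega)$ is determined by its trace and its image under $\Delta-1$. So $r_\Omega w=F_1$ if and only if $Au=(\Delta-1)F_1$ and $\gamma^+w=\gamma^+F_1$. Consequently, $\fD_0(u,\psi)=(F_1,F_2)$ is equivalent to
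\begin{align}
Au&=(\Delta-1)F_1\ \text{ in }\Omega,\qquad \gamma^+u=\beta^{-1}(\gamma^+F_1-F_2)\ \text{ on }S,\label{tri1}\\
\gamma^+\bG\gamma^*\psi&=\gamma^+F_1-\gamma^+\bG A\E u\ \text{ on }S.\label{tri2}
\end{align}
Problem \eqref{tri1} has a unique solution $u\in H^s(\Omega)$ by Theorem~\ref{B-Dirichlet}. The right-hand side of \eqref{tri2} then lies in $H^{s-1/2}(S)$ by Lemma~\ref{L-bounded}. Hence \eqref{tri2} has a unique solution $\psi\in H^{s-3/2}(S)$ by Theorem~\ref{B-single}.
\end{proof}

\section{Invertibility of the LBDIO}

The following theorem contains \cite[Theorem 5.1]{CMN} as its last assertion.

\begin{thm}\label{T-main}
Let $\chi\in X^k_+$, $k\ge3$, and $-\frac12<r<k-2$. Then the operator
\[
\fD:H^{r+1}(\Omega)\times H^{r-1/2}(S)\to H^{r+1}(\Omega)\times H^{r+1/2}(S)
\]
is invertible. In particular, if $\chi\in X^\infty_+$, it is invertible for every $r>-\frac12$.
\end{thm}

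\begin{proof}
Put $s=r+1$ and let $t$ be as in \eqref{K}. By \eqref{D} and Lemmas~\ref{L-expansion} and~\ref{L-bounded}, the difference
\[
\fD-\fD_0=\big(r_\Omega\bK\bG J,\ \gamma^+\bK\bG J\big):\X^s\to\Y^t
\]
is bounded. Since $t>s$, it is compact as an operator into $\Y^s$. By Lemma~\ref{L-model}, $\fD:\X^s\to\Y^s$ is therefore Fredholm with zero index.

Let $U\in\X^s$ and $\fD U=0$. Then $\fD_0U=-(\fD-\fD_0)U\in\Y^t$. The operator $\fD_0$ maps $\X^t$ onto $\Y^t$ and is injective on $\X^s$, so $U\in\X^t\subset\X^1$. Theorem~\ref{T-unique}(i) gives $U=0$. Thus $\fD$ is invertible.
\end{proof}

The two corollaries that conclude \cite{CMN} follow as well.

\begin{cor}
If $\chi\in X^3_+$, then $\fD:\X^1\to\Y^1$ and
\[
\fD:H^{1,0}(\Omega;A)\times H^{-1/2}(S)\to H^{1,0}(\Omega;\Delta)\times H^{1/2}(S)
\]
are invertible.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{T-main} with $k=3$, $r=0$. If $\fD(u,\psi)=(F_1,F_2)$, then
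\[
\Delta F_1-Au=F_1+(\Delta-1)\,r_\Omega\bK\bG J(u,\psi).
\]
By \eqref{K} with $t=2$, the right-hand side is a bounded operator from $\X^1$ to $L_2(\Omega)$. So $\fD$ and $\fD^{-1}$ restrict to bounded operators between the two smaller spaces.
\end{proof}

\begin{rem}\label{R-transpose}
The principal part of the kernel in \eqref{N} is symmetric, but the lower order part need not be, and then the transposition cannot be dropped. Without it, the proof of Lemma~\ref{L-factor} gives $\bP A'$ instead of $\bP A$, where $A'u=\partial_j(a_{ij}\partial_iu)$ has the same principal part as $A$. Take the Lam\'e coefficients $a^{pq}_{ij}=\tau\theta\,\delta_{pi}\delta_{qj}+\delta_{pq}\delta_{ij}+\delta_{pj}\delta_{qi}$ with $\tau\ge0$ and $0\le\theta\in\mathcal D(\Omega)$, $\theta\not\equiv0$. For $u\in\mathcal D(\Omega)$,
\[
-\langle A'u,u\rangle=\int_\Omega\big(|\nabla u|^2+(\operatorname{div}u)^2+\tau\theta\,\partial_pu_q\,\partial_qu_p\big)\,dx .
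\]
This form is coercive for $\tau=0$. It is negative for large $\tau$ if $u=(-x_2,x_1,0)^\top$ near $\operatorname{supp}\theta$. So for some $\tau$ the lowest Dirichlet eigenvalue of $-A'$ is zero. Its eigenfunction $u$ satisfies $A'\E u+\gamma^*\psi=0$ with a smooth $\psi$, and $(u,\psi)$ is a null vector of the untransposed operator.
\end{rem}

\appendix

\section{Localizing functions}

We use the classes of \cite{CMN-Loc}, \cite{CMN}.

\begin{defn}
A radial function $\chi(x)=\breve\chi(|x|)$ belongs to $X^k_+$ if $\breve\chi\in W^k_1(0,\infty)$, $\varrho\breve\chi(\varrho)\in L_1(0,\infty)$, $\breve\chi(0)=1$, and
\[
\sigma_\chi(\omega):=\int_0^\infty\breve\chi(\varrho)\,\frac{\sin(\omega\varrho)}{\omega}\,d\varrho>0\qquad\text{for all }\omega\ge0,
\]
where the quotient is read as $\varrho$ for $\omega=0$. We put $X^\infty_+=\bigcap_kX^k_+$.
\end{defn}

For such $\chi$ we have $\|P\|_{L_1(\R^3)}=\int_0^\infty\varrho|\breve\chi(\varrho)|\,d\varrho<\infty$. Integration in spherical coordinates gives
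\begin{equation}\label{FT}
\widehat P(\xi):=\int_{\R^3}P(x)\,e^{\mathrm ix\cdot\xi}\,dx=-\sigma_\chi(|\xi|).
\end{equation}
In particular $\sigma_\chi$ is bounded. For $\chi(x)=e^{-|x|}$ one finds $\sigma_\chi(\omega)=(1+\omega^2)^{-1}$, so this function belongs to $X^\infty_+$.

\section{Properties of the Dirichlet problem and of Yukawa potentials}

The three theorems below are classical and do not involve $\chi$. For completeness we derive them from the following textbook facts; see \cite[Chapter 1]{LM} and \cite[Chapters 3, 4 and Appendix B]{McL}. Near $S$, $\partial_n$ denotes differentiation along the normals.

\begin{itemize}
\item[(F1)] The spaces $H^s(\Omega^\pm)$ and $H^s(S)$ form interpolation scales. On $\Omega$ and on $S$ the embedding $H^t\subset H^s$, $t>s$, is compact. Moreover, $\widetilde H^s(\Omega)^*=H^{-s}(\Omega)$ and $H^s(S)^*=H^{-s}(S)$.

\item[(F2)] For $s>\frac12$ the traces from $H^s(\R^3)$ and $H^s(\Omega^\pm)$ to $H^{s-1/2}(S)$ are bounded and have bounded right inverses. For $\frac12<s<\frac32$, $\E$ identifies the kernel of $\gamma^+$ with $\widetilde H^s(\Omega)$. For an integer $m\ge1$, the maps $v\mapsto(\gamma^\pm\partial_n^lv)_{l<m}$ from $H^m(\Omega^\pm)$ to $\prod_{l<m}H^{m-l-1/2}(S)$ are bounded and have bounded right inverses. An element of $\HH^m$ belongs to $H^m(\R^3)$ if these traces from the two sides agree.

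\item[(F3)] Let $D$ be a bounded open set with $C^\infty$ boundary. Let $L$ be a second order divergence form system with smooth coefficients such that $-\langle Lv,v\rangle\ge c\|v\|^2_{H^1(D)}$ on $\mathcal D(D)$, $c>0$. Then $v\mapsto(Lv,v|_{\partial D})$ is an isomorphism of $H^m(D)$ onto $H^{m-2}(D)\times H^{m-1/2}(\partial D)$ for every integer $m\ge1$. This is the Lax--Milgram lemma together with regularity up to the boundary, \cite[Theorem 4.18]{McL}.
\end{itemize}

\begin{thm}\label{B-Dirichlet}
Let $L=A$ or $L=\Delta-1$, and let $s>\frac12$. Then $(L,\gamma^+):H^s(\Omega)\to H^{s-2}(\Omega)\times H^{s-1/2}(S)$ is invertible.
\end{thm}

\begin{proof}
For $s\ge1$, interpolate the inverse given by (F3). For $\frac12<s<\frac32$, the assertion is equivalent by (F2) to the invertibility of $L:\widetilde H^s(\Omega)\to H^{s-2}(\Omega)$. The transpose of this operator is the same operator with $2-s$ in place of $s$. So the case $s<1$ follows from the case $s>1$.
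\end{proof}

\begin{thm}\label{B-mapping}
The following operators are bounded:
\[
\bG:\HH^s\to\HH^{s+2},\quad s\ge0;\qquad\qquad \bG\gamma^*:H^{s-3/2}(S)\to\HH^s,\quad s>\tfrac12 .
\]
\end{thm}

\begin{proof}
Let $m\ge0$ be an integer, $f\in\HH^m$ and $\psi\in H^{m+1/2}(S)$. Choose $v\in H^{m+2}(\Omega)$ with
\[
\gamma^+v=0,\qquad\gamma^+\partial_nv=-\psi,\qquad
\gamma^+\partial_n^l(\Delta-1)v=(\gamma^+-\gamma^-)\partial_n^lf\quad(0\le l<m).
\]
In normal coordinates, $\Delta-1$ is $\partial_n^2$ plus terms of lower order in $\partial_n$ and of total order at most two. So these conditions prescribe, one after another, the traces $\gamma^+\partial_n^lv\in H^{m+3/2-l}(S)$ for $l\le m+1$. By (F2), such a $v$ exists and can be taken to depend linearly and boundedly on $(f,\psi)$.

Again by (F2), $g:=f-\E(\Delta-1)v$ belongs to $H^m(\R^3)$. Green's formula gives $(\Delta-1)\E v=\E(\Delta-1)v+\gamma^*\psi$. Hence
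\[
\bG(f+\gamma^*\psi)=\E v+\bG g\in\HH^{m+2}.
\]
This proves the first assertion for integers $s\ge0$ and the second for integers $s\ge2$. For $\frac12<s<\frac32$ the second assertion holds because $\gamma^*:H^{s-3/2}(S)\to H^{s-2}(\R^3)$ is the transpose of a bounded trace operator. Interpolation gives the remaining values of $s$.
\end{proof}

\begin{thm}\label{B-single}
The operator $\mathcal G:=\gamma^+\bG\gamma^*:H^{s-3/2}(S)\to H^{s-1/2}(S)$ is invertible for $s>\frac12$.
\end{thm}

\begin{proof}
It is bounded by Theorem~\ref{B-mapping}. Since the trace has a bounded right inverse,
\[
-\langle\mathcal G\psi,\psi\rangle_S=\|\gamma^*\psi\|^2_{H^{-1}(\R^3)}\ge c\,\|\psi\|^2_{H^{-1/2}(S)},
\]
and the Lax--Milgram lemma settles $s=1$.

Let $m\ge2$ be an integer, $\psi\in H^{-1/2}(S)$ and $\mathcal G\psi\in H^{m-1/2}(S)$. The function $w=\bG\gamma^*\psi\in H^1(\R^3)$ is smooth off $S$ and satisfies $(\Delta-1)w=0$ there. Apply (F3) in $\Omega$ and in $B\setminus\overline\Omega$, where $B$ is a large ball. It shows that $w$ is of class $H^m$ up to $S$ from each side. Green's formula then gives $\psi=(\gamma^--\gamma^+)\partial_nw\in H^{m-3/2}(S)$. This settles $s=m$, and all $s\ge1$ follow by interpolation.

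Finally, $\mathcal G$ is symmetric, so transposition replaces $s$ by $2-s$ and yields the case $\frac12<s<1$.
\end{proof}

\end{document}
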